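# HALF-QUANTUM VORTICES and BROKEN AXIAL SYMMETRY in a PURELY *s*-WAVE VORTEX CORE

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Zeeman field has been predicted to break the axial symmetry of an $s$-wave vortex if there is an additional $p$-wave attraction and $T\lesssim\Delta^2/E_F$. We show that near the Pauli limit the conventional core loses its place as the equilibrium state with no second pairing channel, and at $T\sim T_c$. In the Ginzburg–Landau theory valid near the tricritical point, $T\approx0.56\,T_c$, we construct a pair of half-quantum vortices joined by a wall. We prove that its free energy lies below that of every conventional (nodeless, axisymmetric) vortex, at a field where the Larkin–Ovchinnikov modulation is still unfavourable. For the string formed by relativistic fermions we prove that the pair lies below *every* axisymmetric configuration, by a margin which diverges at the onset of the modulated phase.

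**Introduction.**
The fermions bound to a vortex [1] become gapless when the Zeeman energy exceeds their minigap. Makhlin and Volovik [2] argued that they then pair in the triplet channel, and that this destroys the axial symmetry of the core. Their mechanism needs a $p$-wave attraction, and its estimated transition temperature is at most of order $\Delta^2/E_F$. Later work described the same fermions as a Luttinger liquid with a possible axisymmetric Peierls distortion [3], and studied their Lifshitz transition [4].

In stronger fields another structure can accommodate the excess spin. This is a wall across which $\Delta$ changes sign. Its tension $\sigma$ decreases with the field, and a lattice of such walls forms the Larkin–Ovchinnikov (LO) state [5–7]. Calculations with imposed cylindrical symmetry found that a polarized vortex surrounds itself with nodal cylinders [8]. Ring solitons were found numerically in Ref. [9], together with a ring–vortex bound state whose energy exceeds that of the ordinary vortex.

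A wall can also *end*, and its edge is then a half-quantum vortex. Half-quantum vortices are known inside the LO phase [10]. Pairs of them tied by a wall are known in XY models with nematic coupling [11] and in the double-core vortex of $^3$He-B [12]. We apply this idea to the *uniform* phase of a superfluid with one complex order parameter. Splitting the core over a distance $L$ gains an energy $\propto\ln L$ and costs $\sigma L$. For small $\sigma$ the difficulty is that the symmetric core also profits from the cheap walls. We therefore need lower bounds valid for whole classes of symmetric profiles, and we obtain them by completing squares in the manner of Bogomolny.

The results are Eq. (4) for the weak-coupling $s$-wave superfluid and Eq. (18) for the relativistic string. Both are proved within the respective Ginzburg–Landau functionals. Decimals in the inequalities are exact or rounded in the safe direction.

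**$s$-wave superfluids.**
As in Ref. [2], we take neutral fermions with a spherical Fermi surface in a Zeeman field $H$. The only interaction is the $s$-wave attraction. Near the tricritical point, $T^*\approx0.56\,T_c$ and $\mu H^*\approx1.07\,T_c$, the free energy density is [6,9]

$$
a_2|\Delta|^2+\frac{\pi N_0K_3}{4}\Big\langle|\Delta|^4+|\partial_v\Delta|^2\Big\rangle-\frac{\pi N_0K_5}{16}\Big\langle2|\Delta|^6+6|\Delta|^2|\partial_v\Delta|^2+(\partial_v|\Delta|^2)^2+|\partial_v^2\Delta|^2\Big\rangle .\tag{1}
$$

Here $\partial_v={\bf v}_F\cdot\nabla$, the brackets average over the Fermi surface, and $K_n=2T\,{\rm Re}\sum_{\omega>0}(\omega-i\mu H)^{-n}$ with $\omega$ the Matsubara frequencies. In the region of interest $K_3,K_5<0$.

Put $\Delta=\Delta_0\psi$, where $\Delta_0$ is the bulk gap, and write $s=|\psi|^2$, $t=1-s$. Measure lengths in $\xi=v_F/\sqrt3\Delta_0$ and energy densities in $\pi N_0|K_5|\Delta_0^6/16$. The excess over the uniform state is then

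$$
e=t^2(\rho-2t)+(\rho-6t)|\nabla\psi|^2+|\nabla t|^2+\kappa|\nabla^2\psi|^2,\qquad \kappa=\tfrac95 .\tag{2}
$$

The only free parameter is the phase stiffness $\rho=6-4K_3/(K_5\Delta_0^2)$. It decreases with the field, and $\rho=2$ is the line of coexistence with the normal state.

We compare straight vortices by their energy per unit length,

$$
{\cal E}[\psi]=\lim_{R\to\infty}\Big(\int_{r<R}e\,d^2r-2\pi\rho\ln R\Big),\tag{3}
$$

over fields equal to $e^{i\phi}$ beyond an arbitrarily large radius. We call $\psi=f(r)e^{i\phi}$ *axisymmetric*, and *conventional* if $f\ge0$.

We show the following at $\rho=11/5$. No real planar modulation lies below the uniform state, while an explicit double-core field $\psi_{\rm dc}$ satisfies

$$
{\cal E}[\psi_{\rm dc}]<-5.73\,\pi<-5.54\,\pi<{\cal E}[\psi]\quad\text{for every conventional }\psi .\tag{4}
$$

*Stability of the bulk state.* The competing LO phase near the tricritical point is a real function of one coordinate [6,7]. For such a function $f(x)$, with $u=|f'|$, Eq. (2) becomes

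$$
e_0=V+(10s-3.8)u^2+1.8f''^2,\qquad V=t^2(0.2+2s).\tag{5}
$$

For $s\le1$ define $A=f(0.75+0.6s)$ and $B=ft(2.92-0.6s)$. For $s>1$ put $A=1.35\,{\rm sgn}f$ and $B=0$. Adding a total derivative and minimizing over $f''$ gives

$$
e_0+(Af'u+Bf')'\ge V+(10s-3.8+B_f)u^2+A_fu^3-\frac{(2Au+B)^2}{7.2}.
$$

For $s>1$ the right side is nonnegative. For $s<1$ set $u=tv$ and use $v^3\ge1.6v^2-0.64v$. The right side is then at least $t^2(h-pv+qv^2)$, where

$$
\begin{aligned}
h&=0.2+2s-s(2.92-0.6s)^2/7.2>0,\\
p&=0.48+\tfrac{2833}{1500}s-\tfrac{643}{1500}s^2-0.2s^3,\\
q&=0.32+0.8075s-0.38s^2-0.2s^3 .
\end{aligned}
$$

Multiplying out,

$$
4hq-p^2\ge D(s)\equiv0.0256-0.123s-0.202s^2+1.919s^3-0.983s^4-0.485s^5 .
$$

For $s\le0.4$ the last three terms sum to at least $1.448s^3$, and the resulting cubic stays above $0.004$. For $0.4\le s\le1$ the function $(D-0.0256)/s^3$ is concave and is positive at both ends. Hence $D>0$, and no wall or planar lattice has negative energy.

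*Energy of the conventional vortex.* Let $\psi=f(r)e^{i\phi}$ and $d=f'-f/r$. Then $r|\nabla^2\psi|^2=r|f''|^2+3|d|^2/r+(|d|^2)'$, so that

$$
\frac{\cal E}{2\pi}=\lim_{R\to\infty}\Big\{\int_0^R\Big[re_0+\frac{(\rho-6t)s+3\kappa|d|^2}{r}\Big]dr-\rho\ln R\Big\}.\tag{6}
$$

Here $e_0$ is the planar energy density of the profile $f$. For $0\le f\le1$ define

$$
Y=\tfrac{10}{3}(1-f^3)-3.8(1-f),\qquad M=ft(1.9-0.3s),
$$

and put $Y=M=0$ for $f>1$. Completing squares,

$$
e_0\ge V-\frac{Y^2}{7.2}-(Yf')',\qquad \frac{5.4\,d^2}{r}\ge-2Md-\frac{rM^2}{5.4}.
$$

The terms containing $f'$ contribute $\int_0^1(Y-2M)\,df=-0.3$ to Eq. (6). The remaining integrand is at least $\rho/r$ where $f>1$. Where $f\le1$ it equals $rU+\rho w^2/r$, with

$$
w=s\sqrt{1-\tfrac3{11}t},\qquad U=V-\frac{Y^2}{7.2}-\frac{M^2}{5.4}.
$$

Since $Y/t=\frac{10}{3}f-\frac{7}{15(1+f)}$, we have

$$
\frac U{t^2}\ge\varphi(s)-0.212s+0.194s^2,\qquad \varphi=0.2+\frac{35f}{81(1+f)}-\frac{49}{1620(1+f)^2}.
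$$

The function $\varphi$ is concave in $s$, so it lies above its chords. This gives two cases.

(i) For $s\le0.2$, $\varphi\ge0.169+0.75s$. Hence $U\ge t^2(0.169+0.538s)\ge0.169$.

(ii) For $0.2\le s\le1$, $\varphi\ge0.296+0.112s$. Hence $U/t^2\ge0.296-0.1s+0.194s^2\ge\frac14(1+0.148s)^2$. Also $0\le1-w\le t(1+0.148s)$, so $U\ge\frac14(1-w)^2$.

Minimizing over $w$ in case (ii), we find that the integrand is everywhere at least $\min\{0.169r,\ \rho r/(r^2+4\rho)\}$. Integration yields

$$
{\cal E}\ge\pi\Big[-0.6+\rho\Big(\ln\frac{0.169}{\rho}+1-4\cdot0.169\Big)\Big]>-5.54\,\pi .\tag{7}
$$

*The double core.* Let $F=\tanh ky$, $\tau=1-F^2$ and $\eta=\zeta+k^{-1}\ln\cosh ky$, so that $\eta'=F$. We take

$$
\psi_{\rm dc}=\cos\frac\chi2+iF\sin\frac\chi2,\qquad\chi=\arg(x-\ell+i\eta)+\arg(x+\ell+i\eta),\tag{8}
$$

with $k=4/5$, $\zeta=3/2$ and $\ell=60$.

Between $x=\pm\ell$ this is close to the wall $\psi=iF$. The phase jump across the wall heals over a length of order $\zeta$ at each end, as in a Peierls–Nabarro dislocation. At large distances $\psi_{\rm dc}=e^{i\phi}+O(1/r)$, and cutting off the difference at radius $R$ costs $O(1/R)$.

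Introduce

$$
n=\sin^2\frac\chi2,\quad c=\cos\chi,\quad a=\frac{\chi_x^2+F^2\chi_\eta^2}{4},\quad P=\frac{F'\chi_\eta}{2},\quad Q=\frac{\tau\chi_{xx}}{2}.
$$

Then $t=n\tau$. Substitution into Eq. (2), with $\chi_{\eta\eta}=-\chi_{xx}$, gives exactly $e=e_1+e_2+aK+\kappa|\Xi|^2$, where

$$
\begin{aligned}
e_1&=n\,e_w+FF'(\rho-10n\tau)n_y+\kappa F''(F\nabla^2n+2F'n_y),\\
e_2&=n(1-n)\tau^2\big[2\tau(1+n)+6k^2\tau-4k^2F^2-\rho\big],\\
K&=\rho-(\rho-4\kappa k^2F^2)\tau(1-n)-6n\tau+10n(1-n)\tau^2,\\
\Xi&=-(P+Q)\sin\tfrac\chi2-a\cos\tfrac\chi2+iF\big[(3P+Q)\cos\tfrac\chi2-a\sin\tfrac\chi2\big].
\end{aligned}\tag{9}
$$

Here $e_w$ is the energy density of the infinite wall $\psi=F$:

$$
e_w=0.037824\,\tau^2-2.83728\,(F\tau^2)',\qquad\sigma\equiv\int e_w\,dy=0.06304 .
$$

We first integrate over $x$ at fixed $\eta$. Put $\lambda^2=\ell^2+\eta^2$ and $m=(\eta^2+\ell^2\sin^2\chi)^{1/2}$. The two half-axes contribute equally. For $x>0$ we have $\cot\chi=(x-\lambda^2/x)/2\eta$, and therefore

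$$
x\sin\chi=\eta c+m,\qquad\Big|\frac{dx}{d\chi}\Big|=\frac{\eta(1+\eta c/m)}{\sin^2\chi},\qquad\chi_x^2+\chi_\eta^2=\sin^2\chi\,(\eta^{-2}+x^{-2}).
$$

The inversion $x\to\lambda^2/x$ sends $\chi$ to $\pi-\chi$, which takes care of the factor $x^{-2}$. The function $\chi_\eta+i\chi_x$ is analytic in $x+i\eta$ and decays, so its square integrates to zero. With $\delta=(4/\ell)\,{\rm arsinh}(\ell/\zeta)<0.2922$, these facts give

$$
\begin{gathered}
N(\eta)\equiv\int n\,dx=\int_0^\pi m\,d\chi,\qquad\int\sin^2\chi\,dx=2\pi\eta,\\
0\le\int c\sin^2\chi\,dx=2\eta^2\int_0^\pi\frac{c^2}{m}\,d\chi\le\delta\eta^2,\\
\int\chi_x^2\,dx=\int\chi_\eta^2\,dx=\int\sin^2\chi\,(\chi_x^2+\chi_\eta^2)\,dx=I(\eta)\equiv\pi\Big(\frac1\eta+\frac\eta{\lambda^2}\Big),\\
0\le\int c\,(\chi_x^2+\chi_\eta^2)\,dx\le\delta,\qquad-\frac\pi\ell\le\int c\,\chi_x^2\,dx=-\frac2{\lambda^2}\int_0^\pi c^2m\,d\chi\le0 .
\end{gathered}\tag{10}
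$$

Differentiating $I$ with respect to $\eta$, and using $\sin^2\chi/x^2\le4/\lambda^2$, we also obtain

$$
\begin{gathered}
\int\chi_\eta\chi_{xx}\,dx=-\frac{I'}2\le\frac I{2\eta},\qquad\int\chi_{xx}^2\,dx=\frac{I''}4\le\frac I{2\eta^2},\\
\int a^2dx\le\frac I{16}\Big(\frac1{\eta^2}+\frac8{\lambda^2}\Big).
\end{gathered}\tag{11}
$$

*Energy balance.* It remains to integrate over $y$. We use $dy=dF/k\tau$.

(a) *The wall.* Since $\int n^2dx=N-\pi\eta/2$, integration by parts gives

$$
\int e_1\,d^2r=\frac{2\pi}3+\int\big[0.037824\,\tau^2N+N'F^2\tau(0.59728-2.52368F^2)\big]dy .
$$

The function $N(\eta)$ is increasing and convex with $N(0)=2\ell$, so $N\le2\ell+\eta N'$. Also $\eta\tau\le\zeta$. The integral on the right is therefore at most

$$
2\ell\sigma+k^{-1}\int_{-1}^1N'\,(0.057+0.6F^2-2.52F^4)\,dF .
$$

The polynomial has negative mean and changes sign once, from plus to minus, as $|F|$ grows, while $N'$ increases. So the last integral is negative, and

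$$
\int e_1\,d^2r\le2\ell\sigma+\frac{2\pi}3<3.075\,\pi .\tag{12}
$$

(b) *The ends of the wall.* By Eq. (10), $\int e_2\,dx\le\frac{\pi}{2}\eta\,\tau^2(9.4\tau-4.76)$. The integrals of $\tau^2\ln\cosh ky$ and $\tau^3\ln\cosh ky$ over $y$ are $\frac2{3k}(\frac53-2\ln2)$ and $\frac8{15k}(\frac{47}{30}-2\ln2)$. Hence

$$
\int e_2\,d^2r<\pi(2.3\,\zeta+0.012)=3.462\,\pi .\tag{13}
$$

(c) *The flow.* In terms of $c$,

$$
K=\rho-\tau(4.1-2.304F^2)+c\,\tau(1.9+2.304F^2)+2.5\,\tau^2\sin^2\chi .
$$

On expanding $|\Xi|^2$, the terms without $P$ are at most $Q^2+a^2$. The cross term $(3F^2-1)P(cQ-a\sin\chi)$ is at most $\frac12(3F^2-1)^2P^2+\frac12(Q^2+a^2)$. Thus

$$
|\Xi|^2\le P^2\Big[1+\tfrac32F^2+\tfrac92F^4+\tfrac c2(9F^2-1)\Big]+(1+3F^2)PQ+\tfrac32(Q^2+a^2).
$$

Apply Eqs. (10) and (11), with $\eta\ge\zeta$. Apart from the terms proportional to $c$ and to $a^2$, the $x$-integral of $aK+\kappa|\Xi|^2$ is at most $\frac I4\big[2\rho|F|+\tau\Lambda(|F|)\big]$, where

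$$
\Lambda(F)=2.2\,\frac{1-F}{1+F}+0.632-3.36F^2+4.32F^4-5.184F^6 .
$$

This leaves four contributions.

- The term $2\rho|F|$, integrated over the strip $|y|<R$, gives $\rho\int_\zeta^{\eta(R)}I\,d\eta\le\pi\rho\ln(R^2/\zeta\ell)+o(1)$. The energy in the strip exceeds that in the disc $r<R$ by $2\pi\rho\ln2+o(1)$. The contribution to ${\cal E}$ is thus at most $-\pi\rho\ln(4\zeta\ell)<-12.949\,\pi$.

- The function $\Lambda$ decreases on $[0,1]$ and changes sign between $0.66$ and $2/3$. Its positive part integrates to less than $0.942$. Since $I$ decreases with $\eta$, the contribution is below $0.942\,I(\zeta)/2k<0.393\,\pi$.

- By Eq. (10), $\int ca\,dx\le F^2\delta/4$ and $0\le\int c\chi_\eta^2\,dx\le\delta+\pi/\ell$. The terms proportional to $c$ therefore give at most $0.684\,\delta+0.432(\delta+\pi/\ell)<0.112\,\pi$.

- The term $\frac32\kappa a^2$ gives at most $\frac{2.7\pi}{16}\int g\,dy$, with $g=\eta^{-3}+17/(\eta\lambda^2)$. Since $g$ decreases with $\eta$, we have $\int g\,dy\le2\int_\zeta^\infty g\,d\eta+2g(\zeta)k^{-1}\ln2<1$. The contribution is below $0.169\,\pi$.

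Adding these to Eqs. (12) and (13),

$$
{\cal E}[\psi_{\rm dc}]<\pi\,(3.075+3.462-12.949+0.393+0.112+0.169)<-5.73\,\pi .\tag{14}
$$

Together with Eq. (7), this proves Eq. (4).

For other values of $\rho$, $\kappa$ and $k$ only the numerical coefficients change. Using $0\le N'\le\pi$, the same steps give

$$
{\cal E}[\psi_{\rm dc}]\le2\ell\sigma-\pi\rho\ln\ell+C\qquad(\ell\ge1).\tag{15}
$$

The constant $C$ is independent of $\ell$, and at fixed $k$ it is uniform for bounded $\rho$ and $\kappa$. This bound is smallest at the separation $L=2\ell=\pi\rho/\sigma$.

*Symmetry breaking scheme.* A conventional vortex is invariant under the group $SO(2)_Q$ of rotations combined with a phase change. The field (8) retains only the subgroup $Z_2$, a rotation by $\pi$ combined with $\psi\to-\psi$, together with two reflections. Unlike the state of Ref. [2], it is invariant under spin rotations about the field.

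Equation (4) shows that the conventional vortex is not the equilibrium one. It does not exclude an axisymmetric competitor whose $f(r)$ changes sign or phase, such as the state of Ref. [8]. We have not been able to close this gap for $\kappa=9/5$. It is closed below for $\kappa=1$.

*Transition temperatures.* The result extends to an interval of $\rho$ above $11/5$, for three reasons:

- The bulk energy increases with $\rho$.
- The energy (3) of an axisymmetric field does not decrease with $\rho$, because $rt^2+s/r\ge r/(1+r^2)$.
- The energy of $\psi_{\rm dc}$ is continuous in $\rho$.

In the $H$–$T$ plane this interval is a wedge that ends at the tricritical point. The core is therefore reconstructed up to

$$
T_{\rm core}\simeq T^*\approx0.56\,T_c .\tag{16}
$$

This exceeds the largest temperature estimated in Ref. [2] by a factor of order $E_F/\Delta$. The field required is of the order of the Pauli limit, well above the threshold fields considered there.

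On an infinite isolated line, thermal twisting of the anisotropy axis removes true long-range order, as for any continuous symmetry in one dimension [3]. The energy of a segment of length $\xi$ is of order $T(E_F/T_c)^2(\Delta_0/T_c)^3$, so these fluctuations are weak except very close to $T^*$.

**String formed by relativistic fermions.**
Consider Dirac fermions coupled to a complex mass field, as in the Nambu–Jona-Lasinio model with a $U(1)$ chiral symmetry. The chemical potential plays the part of $\mu H$. Near the tricritical point the functional is again Eq. (2), now with $\kappa=1$ [13]. The homogeneous phase gives way to a lattice of walls at $\rho=12/5$ [13]. We put $\rho=12/5+\epsilon$ with small $\epsilon>0$, on the homogeneous side.

The wall $F=\tanh y$ has tension $\sigma=8\epsilon/3$. Equation (15) with $\ell=1/\epsilon$ gives

$$
{\cal E}[\psi_{\rm dc}]\le-2.4\,\pi\ln(1/\epsilon)+C .\tag{17}
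$$

From here on $C$ denotes constants independent of $\epsilon$ and of the profile. We show that for *every* axisymmetric field, with complex $f$ and any number of nodes,

$$
{\cal E}[fe^{i\phi}]\ge-2.205\,\pi\ln(1/\epsilon)-C .\tag{18}
$$

*Removal of the second derivative.* Let $u=|f'|$, $\beta=u-t$ and $\Gamma=0.8u+2.4t$. Write $s'=2\sqrt s\,p$, so that $|p|\le u$. The planar density is $e_0=t^2(\rho-2t)+(\rho-6t)u^2+4sp^2+|f''|^2$, and

$$
(\Gamma s'/2)'=\Gamma(u^2+{\rm Re}\,\bar ff'')+0.8\sqrt s\,p\,u'-4.8\,sp^2 .
$$

Since $|u'|\le|f''|$,

$$
|f''|^2+\Gamma\,{\rm Re}\,\bar ff''+0.8\sqrt s\,p\,u'\ge-\frac{s\Gamma^2}{3.2}-0.8\,sp^2 .
$$

The total coefficient of $p^2$ is then $-1.6s$. Replacing $p^2$ by $u^2$ and collecting terms,

$$
e_0+(\Gamma s'/2)'\ge\epsilon t^2+(0.4+0.2s+0.8u)\beta^2 .\tag{19}
$$

Insert this into Eq. (6). Integration by parts leaves

$$
\int\frac{\Gamma s'}{2}\,dr=0.8+0.8\int\beta\Big({\rm Re}\,\bar fd+\frac sr\Big)dr .
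$$

We use $0.8\sqrt s\,|\beta d|\le rs\beta^2/6+0.96|d|^2/r$. Apart from the constant $0.8$, the integrand of Eq. (6) can then be replaced by the lower bound

$$
J=r\Big[\epsilon t^2+\frac{(1+s)\beta^2}{30}\Big]+\frac{(\rho-6t)s+0.8s\beta+2.04|d|^2}{r}.\tag{20}
$$

*Outer region.* We have $2.04|d|^2\ge2u^2-102s/r^2$ and $u^2\ge t^2+2t\beta$. Minimizing over $\beta$ gives

$$
J-\frac\rho r\ge\epsilon rt^2-\frac{t(0.4+\epsilon+8s)}{r}-\frac{C(1+s)}{r^3}.
$$

Choose a sufficiently large radius $r_1$, independent of $\epsilon$. For $r>r_1$ and $s>1$ the right side exceeds $-2C/r^3$.

For $s\le1$ we have $t(0.4+8s)\le2.205$, which we use for $r<\epsilon^{-1/2}$. For larger $r$ we use instead $\epsilon rt^2-9t/r\ge-81/(4\epsilon r^3)$. Hence

$$
\int_{r_1}^R\Big(J-\frac\rho r\Big)dr\ge-\frac{2.205}{2}\ln\frac1\epsilon-C .
$$

*Inner region.* Let $t_+=\max(t,0)$. Since $\beta\ge-t$, we have $(\rho-6t)s+0.8s\beta\ge-4.4\,st_+$. With $M=2.2ft_+$,

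$$
\frac{2|d|^2}{r}\ge-2\,{\rm Re}\,\bar Md-\frac{r|M|^2}2=\frac{4.4\,st_+}{r}-2.2\,t_+s'-\frac{r|M|^2}2 .
$$

The singular terms cancel. Moreover $\int_0^{r_1}t_+s'\,dr\le1/2$, and $M$ is bounded. Hence $\int_0^{r_1}J\,dr\ge-C$, which completes the proof of Eq. (18).

By Eqs. (17) and (18), the double core lies below all axisymmetric strings by at least $0.195\,\pi\ln(1/\epsilon)-C$. For small $\epsilon$, in a sufficiently wide cylinder with $\psi=e^{i\phi}$ outside, no minimizer among straight strings is axisymmetric. At fixed $\epsilon$ the conclusion persists for $\kappa$ slightly above $1$. Indeed, every energy increases with $\kappa$, and ${\cal E}[\psi_{\rm dc}]$ is continuous in it.

**Conclusion.**
Near the Pauli limit, a pair of half-quantum vortices joined by a wall has lower free energy than any conventional $s$-wave vortex. Compared with Ref. [2], the assumption of a $p$-wave attraction is removed, the temperature scale rises from $\Delta^2/E_F$ to $0.56\,T_c$, and the energy comparison is an inequality for all conventional profiles rather than an order-of-magnitude estimate.

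For the relativistic string the comparison covers all axisymmetric states, so the breaking of axial symmetry is proved in full. For the spherical Fermi surface, the comparison with cores containing nodal cylinders or a radially varying phase remains open. In neither case do we claim that the field (8) is the exact minimizer, or that the symmetric core is also linearly unstable.

**References**

[1] C. Caroli, P. G. de Gennes and J. Matricon, Phys. Lett. **9**, 307 (1964).

[2] Yu. G. Makhlin and G. E. Volovik, JETP Lett. **62**, 737 (1995); cond-mat/9510075.

[3] A. Vishwanath and T. Senthil, cond-mat/0001003.

[4] A. Levchenko, arXiv:2611.31371.

[5] H. Burkhardt and D. Rainer, Ann. Physik **3**, 181 (1994); S. Matsuo, S. Higashitani, Y. Nagato and K. Nagai, J. Phys. Soc. Jpn. **67**, 280 (1998).

[6] A. I. Buzdin and H. Kachkachi, Phys. Lett. A **225**, 341 (1997).

[7] M. Houzet, Y. Meurdesoif, O. Coste and A. Buzdin, Physica C **316**, 89 (1999).

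[8] D. Inotani, S. Yasui, T. Mizushima and M. Nitta, arXiv:2003.03159.

[9] M. Barkman, A. Samoilenka, T. Winyard and E. Babaev, arXiv:2005.03738.

[10] O. Dimitrova and M. V. Feigel'man, cond-mat/0701698; D. F. Agterberg, Z. Zheng and S. Mukherjee, arXiv:0712.2003.

[11] S. E. Korshunov, JETP Lett. **41**, 263 (1985); D. H. Lee and G. Grinstein, Phys. Rev. Lett. **55**, 541 (1985).

[12] E. V. Thuneberg, Phys. Rev. Lett. **56**, 359 (1986); M. M. Salomaa and G. E. Volovik, *ibid.* **56**, 363 (1986).

[13] D. Nickel, arXiv:0902.1778; H. Abuki, D. Ishibashi and K. Suzuki, arXiv:1109.1615, Eqs. (4) and (26). Their threshold $\eta_2=5/36$ corresponds to $\rho=12/5$.
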